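\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\def\ci#1{\ensuremath{{\mathcal {#1}}}}
\def\pv#1{\ensuremath{{\mathsf{#1}}}}
\def\Om#1#2{\ensuremath{\overline\Omega_{#1}{\pv{#2}}}}
\def\SC{\ensuremath{\mathrm{SC}}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{remark}[teor]{Remark}
\newtheorem{prob}[teor]{Problem}

\begin{document}

\title{Prosolvable closures of generic subgroups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Closures of finitely generated subgroups of a free group are well
  understood for the profinite, pro-$p$ and pronilpotent topologies.
  Computing them for the prosolvable topology is a long-standing
  problem, as is the related question of Herwig and Lascar on the
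  odd-adic topology. In this paper, both are settled for almost all
  subgroups. For distinct primes $p$ and $q$, every subgroup generated
  by words satisfying an explicit small cancellation condition is shown
  to be closed for every extension-closed pseudovariety containing the
  groups of orders $p$ and~$q$. In particular, a random subgroup is
  closed in the prosolvable topology, however many generators it has.
  The proof rests on the fact that every finite action of a free group
  is modeled by an action of a finite $p$-group, outside finite trees
  that lie arbitrarily far apart. Applications are given to
  Sch\"utzenberger groups of minimal subshifts, to partial automorphisms
  of tournaments, and to periodic points of subshifts over free groups.
\end{abstract}

\maketitle

\section{Introduction}

Almeida~\cite{Almeida:2005} associated with each minimal subshift a
maximal subgroup of a free profinite semigroup, known as its
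Sch\"utzenberger group. For non-periodic primitive substitutions,
Almeida and Costa~\cite{Almeida&Costa:2013} found a presentation of this
group, and deduced that its finite quotients can be recognized
effectively. One of their tools is that a finite code freely generates a
closed subsemigroup of the free profinite
semigroup~\cite{MSW:1998}. The analogue for independent elements of a
free group $F$ follows from M.~Hall's theorem~\cite{Hall:1949}. It may
fail when the class of all finite groups is replaced by a smaller
pseudovariety~\pv V. What happens then depends on the closure, in the
pro-\pv V topology of~$F$, of the subgroup generated by those
elements~\cite{CSW:2003}.

Computing such closures is a basic problem of finite semigroup theory.
It was solved for $p$-groups by Ribes and
Zalesski\u\i~\cite{RZ:1994}, and for nilpotent groups by Margolis, Sapir
and Weil~\cite{MSW:2001}. Iterated substitutions were used by
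Almeida~\cite{Almeida:2002} to describe the pro-$p$ closure and prove the
tameness of the pseudovariety of finite $p$-groups. For solvable groups,
the problem was left open in~\cite{MSW:2001}, and it is not even known
how to decide whether a subgroup is dense. The metabelian case is treated
in~\cite{MST:2024}. Herwig and Lascar~\cite{Herwig&Lascar:2000} asked
whether every finitely generated subgroup that is closed under square
roots is closed in the \emph{odd-adic} topology, defined by the groups of
odd order. They showed that this is equivalent to the extension property
for partial automorphisms of finite tournaments. Huang, Pawliuk, Sabok
and Wise~\cite{HPSW:2019} treated cyclic subgroups, and showed that the
corresponding statement for $p$-groups is false.

There are good reasons to expect that a subgroup with many random
generators is dense in the prosolvable topology. It is dense in the
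pronilpotent topology as soon as it maps onto the abelianization of~$F$.
Moreover, by a theorem of Mann~\cite{Mann:1996}, sufficiently many
Haar-random elements generate the prosolvable completion of~$F$ with
positive probability.

In this paper, we show that the opposite is true. Let $p$ and $q$ be
distinct primes. Suppose that the repeated factors of the words
$w_1^{\pm1},\ldots,w_k^{\pm1}$ are at least $14pq$ times shorter than
each of these words. Then $\langle w_1,\ldots,w_k\rangle$ is closed in
the pro-\pv V topology, for every extension-closed pseudovariety \pv V
containing the groups of orders $p$ and~$q$ (Theorem~\ref{t:main}, our
main theorem). There is no restriction on~$k$. It follows that random
subgroups are closed, even with exponentially many generators, for every
nontrivial extension-closed pseudovariety that does not consist of
$p$-groups for a single prime~$p$ (Corollary~\ref{c:random}). This
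computes the prosolvable closure, and answers the question of Herwig and
Lascar affirmatively, for almost all subgroups. We do not solve either
problem for arbitrary finitely generated subgroups.

To separate a subgroup with many generators, one has to solve a heavily
overdetermined linear system over the group algebra of a finite solvable
group. We look for a solution with sparse support. Suitable supports are
provided by walls, in the spirit of Wise's work on small cancellation
groups~\cite{Wise:2004}. Hall's theorem realizes a wall in a finite
action, but gives no control over the group that acts. The main step is
to transfer the wall to an action of a $p$-group. We show that this can
be done outside a family of finite trees lying arbitrarily far apart
(Theorem~\ref{t:defects}). The proof applies the Lov\'asz Local Lemma to
random coverings, an idea used for other purposes by Bilu and
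Linial~\cite{Bilu&Linial:2006}. The wall is then erased near those trees.
What is left still meets each equation either not at all or many times,
like a stopping set in coding theory. This suffices to solve the system
with $p$th roots of unity in characteristic~$q$.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the
terminology and recalls a criterion for closedness.
Section~\ref{sec:approx} is devoted to the approximation of finite
actions by actions of $p$-groups, and Section~\ref{sec:walls} to walls.
The main theorem is proved in Section~\ref{sec:main}. Its consequences
for random subgroups, Sch\"utzenberger groups and tournaments are drawn
in Section~\ref{sec:applications}, along with an application of
Theorem~\ref{t:defects} to subshifts over free groups. Some open problems
are collected in Section~\ref{sec:problems}.

Our reference for profinite groups is~\cite{RZ:2000}.

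\section{Preliminaries on subgroups of free groups}
\label{sec:prelim}

Throughout, $A$ is a finite nonempty alphabet with $r$ letters and $F$ is
the free group on~$A$. The \emph{graph} of a right $F$-set $Y$ has vertex
set~$Y$ and an edge $(y,a)$ from $y$ to~$ya$, labeled~$a$, for all
$y\in Y$ and $a\in A$. Paths may use edges backwards, so each reduced
word labels exactly one path from each vertex. For $Y=F$ we get the
Cayley tree~\ci T, on which $F$ acts freely on the left.

Let \pv V be a pseudovariety of finite groups. The normal subgroups $N$
with $F/N\in\pv V$ form a basis at the identity for the \emph{pro-\pv V
topology} of~$F$, and the corresponding completion is denoted \Om AV. We
write $\pv G_p$ for the pseudovariety of finite $p$-groups, and
$\pv{Ab}_q*\pv G_p$ for that of the finite groups having an elementary
Abelian normal $q$-subgroup with quotient in~$\pv G_p$. If \pv V is
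closed under extensions and contains the groups of orders $p$ and~$q$,
then it contains $\pv{Ab}_q*\pv G_p$.

Let $w_1,\ldots,w_k$ be nonempty reduced words and let
$H=\langle w_1,\ldots,w_k\rangle$. The \emph{Stallings graph} $S$ of~$H$
is the union of the closed paths labeled $w_1,\ldots,w_k$ at the
vertex~$H$ in the graph of the coset space $H\backslash F$. Its
fundamental group is~$H$, so that the graph of $H\backslash F$ is
obtained by attaching trees to~$S$. We say that a homomorphism
$\theta:F\to G$ \emph{separates} $S$ if
$\theta(uv^{-1})\notin\theta(H)$ whenever $Hu$ and $Hv$ are distinct
vertices of~$S$. The following criterion is well
known~\cite{RZ:1994,MSW:2001}.

\begin{lema}
  \label{l:criterion}
  Let \pv V be a nontrivial extension-closed pseudovariety of groups,
  and suppose that some homomorphism from $F$ into a group of\/~\pv V
  separates~$S$. Then $H$ is a free factor of an open subgroup of~$F$.
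  Moreover, $H$ is closed, and the topology induced on $H$ is its own
  pro-\pv V topology.
\end{lema}

\begin{proof}
  Let $\theta$ be such a homomorphism and let
  $K=\theta^{-1}(\theta(H))$, which is an open subgroup. Since $S$
  embeds in the graph of $K\backslash F$, the group $H$ is a free factor
  of~$K$. The topology induced on $K$ is its own pro-\pv V
  topology~\cite[Lemma~3.1.4]{RZ:2000}. It is Hausdorff, because free
  groups are residually $p$-groups for every prime~$p$. As $H$ is a
  retract of~$K$, the remaining assertions follow.
\end{proof}

A \emph{piece} is a word with two distinct occurrences as a factor in the
list $w_1,w_1^{-1},\ldots,w_k,w_k^{-1}$. Occurrences in different entries
of the list count as distinct. Given $\lambda>0$, we say that the words
$w_i$ satisfy the condition $\SC(\lambda)$ if there is an integer
$\ell\ge1$ such that
\begin{equation}
  \label{eq:SC}
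  \text{every piece has length at most $\ell$, and }
  \ell\le\lambda|w_i|\text{ for all }i.
\end{equation}
If $\lambda<1/2$, then the $w_i$ freely generate~$H$. Indeed, in a
product of words $w_i^{\pm1}$ in which no factor is followed by its
formal inverse, at most $\ell$ letters cancel at each end of each factor.

An \emph{arc} in the graph of an $F$-set is a pair $(y,i)$, which we
identify with the path labeled $w_i$ starting at~$y$. Its edges occupy
the \emph{positions} $1,\ldots,|w_i|$. An arc is determined by its index
$i$, a position, and the edge in that position.

\begin{lema}
  \label{l:overlap}
  Under the condition~\eqref{eq:SC}, the edges common to two distinct
  arcs of\/ \ci T are consecutive on each of them, and there are at most
  $\ell$ such edges.
\end{lema}

\begin{proof}
  As \ci T is a tree, the common edges form a segment. Its label occurs
  in $w_i$ and in $w_{i'}^{\pm1}$, where $i$ and $i'$ are the indices of
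  the arcs. These occurrences coincide only if the arcs do, so the label
  is a piece.
\end{proof}

\section{Approximation of finite actions by actions of $p$-groups}
\label{sec:approx}

In this section, $p$ is a prime and $Q$ is a finite group. We first show
that each element of~$Q$ is imitated, at any given point and with high
probability, by a random element of a $p$-group.

\begin{lema}
  \label{l:random-step}
  For every $\varepsilon>0$, there are a finite nonempty set $Z$, a
  $p$-group $P$ of permutations of~$Z$, and a mapping $\kappa:Z\to Q$
  with the following property. For each $g\in Q$, there is a random
  element $\sigma$ of~$P$ such that, for every $z\in Z$, each of the
  events
  $$\kappa(z\sigma)\ne\kappa(z)g
  \qquad\text{and}\qquad
  \kappa(z)\ne\kappa(z\sigma^{-1})g$$
  has probability at most~$\varepsilon$.
\end{lema}

\begin{proof}
  Fix a cyclic $p$-group $C$, written additively, and an onto mapping
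  $c:C\to Q$. The statement is trivial for $\varepsilon=1$. So it
  suffices to pass from a bound $\varepsilon$ to the bound
  $(1-1/|C|)\varepsilon$.

  Given $Z$, $P$ and $\kappa$, let the wreath product $C\wr P$ act on
  $Z\times C$, and put $\kappa'(z,x)=c(x)\kappa(z)$. Given $g$ and the
  corresponding $\sigma$, say that $z$ is \emph{good} if
  $\kappa(z\sigma)=\kappa(z)g$. Let $\tau$ be uniformly distributed in
  $C$ and independent of~$\sigma$, and define
  $$(z,x)\sigma'=
  \begin{cases}
    (z\sigma,x)&\text{if $z$ is good,}\\
    (z\sigma,x+\tau)&\text{otherwise.}
  \end{cases}$$
  If $z$ is good, then $\kappa'((z,x)\sigma')=\kappa'(z,x)g$ for
  every~$x$. Otherwise, this equality is equivalent to
  \begin{equation}
    \label{eq:step}
    c(x+\tau)\,\kappa(z\sigma)=c(x)\,\kappa(z)\,g.
  \end{equation}
  Condition on~$\sigma$. If the source $(z,x)$ is prescribed, then
  $x+\tau$ is uniformly distributed. If the target $(z\sigma,x+\tau)$ is
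  prescribed, then $x$ is uniformly distributed. Since $c$ is onto, in
  both cases \eqref{eq:step} holds with probability at least $1/|C|$.
\end{proof}

Let $\varphi:F\to Q$ be a homomorphism and let $\kappa:F\to Q$ be any
mapping. An edge $(x,a)$ of \ci T is a \emph{defect} of~$\kappa$ if
$\kappa(xa)\ne\kappa(x)\varphi(a)$. Lemma~\ref{l:random-step} provides
mappings that factor through a finite $p$-group and have a small
proportion of defects. This is not enough for our purposes, since even a
sparse set of defects may contain long chains of nearby edges. The next
result rules out such chains.

\begin{teor}
  \label{t:defects}
  Let $\varphi:F\to Q$ be a homomorphism and let $D$ be a positive
  integer. There are a normal subgroup $N$ of~$F$, a mapping
  $\kappa:F\to Q$, and a subgraph $U$ of\/~\ci T such that:
  \begin{enumerate}[(1)]
  \item $F/N$ is a finite $p$-group, and $N$ has no nontrivial element
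    of length at most~$D$;
  \item $\kappa$ and $U$ are invariant under the left action of~$N$;
  \item $U$ contains all defects of~$\kappa$;
  \item the connected components of~$U$ are finite, and the distance
    between any two of them is greater than~$D$.
  \end{enumerate}
\end{teor}

\begin{proof}
  Choose $\varepsilon>0$ with
  $2\varepsilon^{1/(D+1)}\le(2r)^{-7}$, and let $Z$, $P$ and $\kappa$
  be given by Lemma~\ref{l:random-step}. Next, choose an integer $M>D$
  such that
  \begin{equation}
    \label{eq:M}
    18\,M\,|Z|\le(2r)^M.
  \end{equation}
  Finally, let $G$ be a finite $p$-group quotient of~$F$ in which no
  nontrivial element of length at most $3M$ becomes trivial.

  For each edge $e=(x,a)$ of the graph of~$G$, choose independently a
  random element $\sigma_e\in P$, distributed as in
  Lemma~\ref{l:random-step} for $g=\varphi(a)$. Let $F$ act on
  $\Omega=G\times Z$ by
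  $$(x,z)a=(xa,z\sigma_{(x,a)}).$$
  The permutation group obtained in this way is contained in $P\wr G$,
  so it is a $p$-group. Call the edge $((x,z),a)$ \emph{bad} if
  $\kappa(z\sigma_{(x,a)})\ne\kappa(z)\varphi(a)$.

  Let $T$ be a tree contained in the graph of~$G$, with $m$ edges, where
  $M\le m\le3M$. Let $E_T$ be the event that one of the $|Z|$ lifts of
  $T$ to~$\Omega$ has at least $m/(D+1)$ bad edges. Fix a root of~$T$ and
  a point above it, and reveal the corresponding lift edge by edge,
  moving away from the root. When an edge $e$ is reached, one endpoint of
  its lift is known, and $\sigma_e$ is independent of what has been
  revealed. So the lift of~$e$ is bad with conditional probability at
  most~$\varepsilon$, in whichever direction it is traversed. Summing
  over the lifts and over the subsets of edges of~$T$, we get
  $$\Pr(E_T)\le|Z|\,2^m\,\varepsilon^{m/(D+1)}\le|Z|\,(2r)^{-7M}.$$
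  The event $E_T$ depends only on the variables $\sigma_e$ with $e$
  in~$T$. A tree with $m'$ edges is the union of a closed walk of length
  $2m'$ starting at any of its vertices. Hence at most $(2r)^{2m'}$ such
  trees contain a given edge, and at most $\Delta=6M(2r)^{6M}$ of the
  trees under consideration share an edge with~$T$, counting $T$ itself.
  By~\eqref{eq:M}, we have $3\Delta\Pr(E_T)\le1$. By the Lov\'asz Local
  Lemma~\cite[Corollary~5.1.2]{Alon&Spencer}, the $\sigma_e$ may be
  chosen so that no event $E_T$ occurs. Fix such a choice.

  Let $N$ be the kernel of the action of $F$ on~$\Omega$. It
  satisfies~(1). Fix $\omega\in\Omega$ and, for $x\in F$, define
  $\kappa(x)$ to be the value of $\kappa$ at the second coordinate
  of~$\omega x$. This mapping is $N$-invariant, and its defects are the
  edges of \ci T lying over bad edges. A subtree of \ci T with at most
  $3M$ edges embeds in the graph of~$G$. Therefore,
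  \begin{equation}
    \label{eq:sparse}
    \text{a subtree of \ci T with $m\in[M,3M]$ edges has fewer than
      $\tfrac m{D+1}$ defects.}
  \end{equation}

  For a set $B$ of edges, let $U(B)$ be the least subgraph of \ci T that
  contains $B$ and contains the geodesic between any two of its vertices
  at distance at most~$D$. Let $U=U(B)$, where $B$ is the set of all
  defects. Then (2) and~(3) hold, and distinct components of~$U$ are at
  distance greater than~$D$. Every finite subgraph of~$U$ lies in
  $U(B_0)$ for some finite set $B_0$ of defects. So it remains to show
  that the components of $U(B_0)$ have fewer than $M$ edges.

  Start with the family of one-edge trees given by~$B_0$. As long as two
  members of the family are at distance at most~$D$, replace them by the
  least subtree containing both. When the process stops, the members are
  the components of~$U(B_0)$. By induction, a member obtained by merging
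  $b$ of the initial edges has at most $(D+1)b-D$ edges. If some member
  ever had at least $M$ edges, then the first one to do so would have at
  most $2M+D\le3M$ edges, and would contradict~\eqref{eq:sparse}.
\end{proof}

\section{Walls}
\label{sec:walls}

In this section, the words $w_i$ and the integer $\ell$
satisfy~\eqref{eq:SC}. Consider the least equivalence relation on the
edges of \ci T in which two edges are equivalent whenever they lie on a
common arc, in positions that are congruent modulo~$2\ell$. We call its
classes \emph{walls}.

\begin{lema}
  \label{l:wall}
  Let $W$ be a wall and let $\pi$ be an arc of\/ \ci T whose edge in
  position~$j$ belongs to~$W$.
  \begin{enumerate}[(1)]
  \item The edges of $W$ on~$\pi$ are exactly those in the positions
    congruent to~$j$ modulo~$2\ell$.
  \item An edge of~$\pi$ in a position congruent to $j+\ell$
    modulo~$2\ell$ lies on no other arc that contains an edge of~$W$.
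  \end{enumerate}
\end{lema}

\begin{proof}
  A \emph{marked arc} is a pair $(\pi,J)$, where $J$ is the set of all
  edges of the arc~$\pi$ in the positions of some class $j$
  modulo~$2\ell$, and $\emptyset\ne J\subseteq W$. Its \emph{middle
  edges} are those in the positions of the class $j+\ell$. Two distinct
  marked arcs $(\pi,J)$ and $(\pi',J')$ are \emph{adjacent} if
  $J\cap J'\ne\emptyset$. In that case $\pi\ne\pi'$ and, by
  Lemma~\ref{l:overlap}, no middle edge of $(\pi,J)$ lies on~$\pi'$. By
  the definition of a wall, the adjacency graph is connected.

  We claim that, if $(\pi_0,J_0),\ldots,(\pi_m,J_m)$ is a shortest path
  in this graph and $m\ge2$, then $\pi_0$ and $\pi_m$ are disjoint. We
  argue by induction on~$m$. Pick $e_1\in J_0\cap J_1$ and
  $e_2\in J_1\cap J_2$. These edges are distinct because the path is
  shortest, so there is a middle edge $f$ of $(\pi_1,J_1)$ between them.
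  The edge $f$ lies neither on $\pi_0$ nor on~$\pi_2$. By induction, the
  arcs $\pi_3,\ldots,\pi_m$ are disjoint from~$\pi_1$, so they do not
  contain $f$ either. Thus $\pi_0$ and $\pi_2\cup\cdots\cup\pi_m$ are
  connected subgraphs of the tree that avoid~$f$ and contain edges on
  opposite sides of it. This proves the claim.

  Hence two distinct marked arcs are adjacent or disjoint. In particular,
  each arc underlies at most one marked arc, which gives~(1). Each arc
  containing an edge of~$W$ underlies a marked arc, which gives~(2).
\end{proof}

We now realize a wall in a finite action, by the usual proof of Hall's
theorem.

\begin{prop}
  \label{p:finite-wall}
  For each $a\in A$, there are a finite $F$-set $Y$ and a set $W_Y$ of
  edges of its graph, containing an edge labeled~$a$, with the following
  properties. Let $\pi$ be an arc of~$Y$ whose edge in position~$j$
  belongs to~$W_Y$.
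  \begin{enumerate}[(1)]
  \item The positions in which $\pi$ has an edge of~$W_Y$ are exactly
    those congruent to~$j$ modulo~$2\ell$.
  \item If the edge of~$\pi$ in position $j+\ell$ is also in position
    $j'$ on an arc $\pi'$ containing an edge of~$W_Y$, then $\pi'=\pi$
    and $j'=j+\ell$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $W$ be a wall containing an edge labeled~$a$, and let $C$ be its
  stabilizer in~$F$. Since $F$ permutes the walls, two edges of~$W$ with
  the same label lie in the same $C$-orbit. Let $V$ be the union of $W$
  and of the arcs that contain an edge of~$W$. Then $V$ is a
  $C$-invariant subgraph of~\ci T and the graph $C\backslash V$ is
  finite. Each letter defines a partial injection of its vertex set~$Y$.
  Extend these partial injections to permutations, making $Y$ an $F$-set,
  and let $W_Y$ be the image of~$W$.

  The preimage of $W_Y$ in~$V$ is~$W$. An arc of~$Y$ containing an edge
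  of~$W_Y$ is the image of an arc of \ci T containing an edge of~$W$, and
  the latter lies in~$V$. So (1) follows from Lemma~\ref{l:wall}(1).
  For~(2), lift $\pi$ and $\pi'$ in this way. After translating one of
  the lifts by an element of~$C$, we may assume that both pass through
  the same lift of the given edge, in positions $j+\ell$ and $j'$
  respectively. By Lemma~\ref{l:wall}(2) the lifts coincide, and then so
  do the positions.
\end{proof}

\section{Closedness of small cancellation subgroups}
\label{sec:main}

Fix distinct primes $p$ and~$q$. In this section, the words $w_i$ and the
integer $\ell$ satisfy~\eqref{eq:SC} with $\lambda=1/(14pq)$. We let
$H=\langle w_1,\ldots,w_k\rangle$ and $L=\max_i|w_i|$.

\subsection{The support of a solution}

Given a set $\Sigma$ of edges of~\ci T, we say that an arc is
\emph{active} if it contains an edge of~$\Sigma$.

Every vertex of the Stallings graph of~$H$ is of the form $Hu$, where $u$
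is a prefix of some $w_i^{\pm1}$ and $|u|\le|w_i|/2$. We call such
words~$u$, including the empty word, \emph{short prefixes}.

\begin{prop}
  \label{p:support}
  Let $u$ and $v$ be short prefixes such that $g=uv^{-1}\notin H$. There
  are a normal subgroup $N$ of~$F$ with $F/N\in\pv G_p$, an element
  $x_0\in F$, and an $N$-invariant set $\Sigma$ of edges of\/~\ci T, such
  that:
  \begin{enumerate}[(1)]
  \item every active arc has at least $3pq$ edges in~$\Sigma$;
  \item between any two edges of~$\Sigma$ on an active arc there is an
    edge that is not in~$\Sigma$ and lies on no other active arc;
  \item the geodesic from $x_0$ to $x_0g$ has exactly one edge
    in~$\Sigma$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $a$ be the letter such that the reduced form of~$g$ starts with
  $a^{\pm1}$, and let $Y$ and $W_Y$ be given by
  Proposition~\ref{p:finite-wall}. Let $Q$ be the permutation group
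  induced by $F$ on~$Y$, with natural homomorphism $\varphi:F\to Q$.
  Apply Theorem~\ref{t:defects} with $D=6L$ to obtain $N$, $\kappa$
  and~$U$. Let $U^+$ be the union of $U$ and of all arcs that meet~$U$.
  It is $N$-invariant and lies within distance $L$ of~$U$.

  There is a vertex $x_0$ at distance greater than $2L$ from~$U$. Indeed,
  if $U$ is nonempty, we may take a vertex at distance exactly $2L+1$
  from one of its components, which are finite. Let $\gamma$ be the
  geodesic from $x_0$ to~$x_0g$, and let $e_0$ be its first edge. Since
  $|g|\le L$, the path $\gamma$ is disjoint from~$U^+$.

  For $y\in Y$, the mapping $\chi:F\to Y$ given by $\chi(x)=y\kappa(x)$
  is $N$-invariant and satisfies $\chi(xb)=\chi(x)b$ for every edge
  $(x,b)$ outside~$U$. It therefore sends the edges outside $U$ to edges
  of~$Y$, and the arcs disjoint from~$U$ to arcs of~$Y$. Since
  $\kappa(x_0)$ is a permutation of~$Y$, we may choose $y$ so that
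  $\chi(e_0)\in W_Y$.

  Let $\Sigma$ consist of the edges $e$ outside $U^+$ with
  $\chi(e)\in W_Y$, except for the $N$-translates of the edges
  of~$\gamma$ other than~$e_0$. This set is $N$-invariant. As $N$ is
  normal, each of its nontrivial elements moves every vertex of \ci T by
  more than~$6L$. It follows that $e_0\in\Sigma$, so (3) holds. It also
  follows that an arc meets at most one $N$-translate of~$\gamma$.

  Let $\pi$ be an active arc, of length~$n$. It is not contained
  in~$U^+$, so it is disjoint from~$U$. Thus $\chi(\pi)$ is an arc of~$Y$
  containing an edge of~$W_Y$. By Proposition~\ref{p:finite-wall}(1), the
  edges of~$\pi$ that are mapped into $W_Y$ are those in the positions of
  one class modulo~$2\ell$. Call them the \emph{terms} of~$\pi$. Any
  $2\ell$ consecutive positions contain exactly one term.

  Suppose that $\pi$ has edges of~$\Sigma$ in positions $j$ and $j_1>j$.
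  Its edge in position $j+\ell$ lies between them and is not a term. If
  that edge is in position $j'$ on an active arc~$\pi'$, then
  Proposition~\ref{p:finite-wall}(2) shows that $\pi'$ has the same index
  as~$\pi$ and that $j'=j+\ell$. Hence $\pi'=\pi$, which proves~(2).

  To prove~(1), we count the terms of $\pi$ that are not in~$\Sigma$.

  First, \emph{at most one term lies in~$U^+$}. Distinct components
  of~$U$ are more than $3L$ apart, so the arcs that meet both $\pi$ and
  $U$ all meet the same component~$U_1$. Let $x$ be the vertex of~$\pi$
  closest to~$U_1$. Suppose that an edge $f$ of~$\pi$ lies on an arc
  $\pi'$ that meets~$U_1$. Then $\pi'\ne\pi$, and $\pi'$ contains the
  geodesic from $U_1$ to~$f$, which passes through~$x$. By
  Lemma~\ref{l:overlap}, $f$ is one of the $\ell$ edges of~$\pi$ nearest
  to $x$ on one side or the other. So the edges of $\pi$ in~$U^+$ lie
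  within $2\ell$ consecutive positions.

  Second, \emph{there are at least $n/2$ consecutive positions of~$\pi$
  in which at most two terms lie on $N$-translates of~$\gamma$}. After
  translating~$\pi$, we may assume that it meets no translate other than
  $\gamma$ itself. The geodesic $\gamma$ is contained in
  $\gamma_1\cup\gamma_2$, where $\gamma_1$ is the path labeled $u$
  from~$x_0$, and $\gamma_2$ is the path labeled $v$ from~$x_0g$. Each
  $\gamma_s$ is an end segment of an arc~$\pi_s$, of at most half its
  length. Here $x_0$ is an endpoint of~$\pi_1$ and $x_0g$ is an endpoint
  of~$\pi_2$. Since $g\notin H$, we have $\pi_1\ne\pi_2$. If
  $\pi\ne\pi_s$, then $\gamma_s$ contains at most one term of~$\pi$, by
  Lemma~\ref{l:overlap}. So we may take all positions of~$\pi$ if
  $\pi\notin\{\pi_1,\pi_2\}$, and the positions outside $\gamma_s$ if
  $\pi=\pi_s$.

  Since $n\ge14pq\,\ell$ and $pq\ge6$, the number of edges of $\Sigma$
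  on~$\pi$ is therefore at least
  $$\Bigl\lfloor\frac n{4\ell}\Bigr\rfloor-3
  \ge3pq+\Bigl\lfloor\frac{pq}2\Bigr\rfloor-3\ge3pq.\qedhere$$
\end{proof}

\subsection{The main theorem}

Let $\mathbb K$ be a finite field of characteristic~$q$ containing the
group $\mu_p$ of $p$th roots of unity. The following elementary fact is a
signed version of an observation in~\cite{Lam&Leung:1996}.

\begin{lema}
  \label{l:roots}
  If $m\ge3pq$ and $\epsilon_1,\ldots,\epsilon_m\in\{1,-1\}$, then there
  are $\zeta_1,\ldots,\zeta_m\in\mu_p$ such that
  $\sum_s\epsilon_s\zeta_s=0$ in~$\mathbb K$.
\end{lema}

\begin{proof}
  The $p$ elements of $\mu_p$ add up to zero, and so do $q$ copies
  of~$1$. Every integer $m'\ge pq$ is a nonnegative integer combination
  of $p$ and~$q$, so some sum of $m'$ elements of~$\mu_p$ vanishes. If
  both signs occur at least $pq$ times, we treat them separately.
  Otherwise, we cancel each occurrence of the rarer sign against an
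  occurrence of the other. More than $pq$ terms remain, all with the same
  sign.
\end{proof}

We can now prove the main result.

\begin{teor}
  \label{t:main}
  Let $p$ and $q$ be distinct primes and let
  $H=\langle w_1,\ldots,w_k\rangle$, where the reduced words $w_i$
  satisfy $\SC(1/(14pq))$. Then the Stallings graph of~$H$ is separated
  by a homomorphism from $F$ into a group of\/~$\pv{Ab}_q*\pv G_p$.

  Consequently, if\/ \pv V is an extension-closed pseudovariety
  containing the groups of orders $p$ and~$q$, then $H$ is closed in the
  pro-\pv V topology of~$F$, and the $w_i$ freely generate a free
  pro-\pv V subgroup of\/~\Om AV.
\end{teor}

\begin{proof}
  The second part follows from the first and Lemma~\ref{l:criterion}.
  Since $\pv{Ab}_q*\pv G_p$ is closed under finite direct products, it
  suffices to find, for each $g$ as in Proposition~\ref{p:support}, a
  homomorphism $\theta$ into a group of $\pv{Ab}_q*\pv G_p$ such that
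  $\theta(g)\notin\theta(H)$. Let $N$, $x_0$ and $\Sigma$ be given by
  that proposition.

  We attach to each edge $e$ of~\ci T an affine bijection $t_e$
  of~$\mathbb K$, in an $N$-invariant way. It is understood that
  $t_e^{-1}$ is used when $e$ is traversed backwards. For $e\in\Sigma$,
  put $t_e(\xi)=\xi+1$.

  Let $\pi$ be an active arc and let $e_1,\ldots,e_m$ be its edges
  in~$\Sigma$, in order. Put $\epsilon_s=1$ or $\epsilon_s=-1$ according
  to whether $\pi$ traverses $e_s$ forwards or backwards. By
  Proposition~\ref{p:support}(1), we may choose $\zeta_1,\ldots,\zeta_m$
  as in Lemma~\ref{l:roots}. For $s<m$, choose an edge $f_s$ between
  $e_s$ and $e_{s+1}$ as in Proposition~\ref{p:support}(2). Define
  $t_{f_s}$ so that traversing $f_s$ along~$\pi$ multiplies by
  $\zeta_s/\zeta_{s+1}$. We make these choices for one arc in each
  $N$-orbit of active arcs, and transport them by~$N$. There is no
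  conflict, because $N$ acts freely on arcs and each $f_s$ lies on only
  one active arc. For all remaining edges, $t_e$ is the identity.

  The composite of these bijections along any arc fixes~$0$. If the arc
  is not active, this is because all of them are linear. Along an active
  arc $\pi$, the only edges that contribute are its own $e_s$ and~$f_s$.
  So the image of~$0$ is
  $$\sum_{s=1}^m\epsilon_s
  \prod_{s\le s'<m}\frac{\zeta_{s'}}{\zeta_{s'+1}}
  =\zeta_m^{-1}\sum_{s=1}^m\epsilon_s\zeta_s=0.$$
  On the other hand, the composite along the geodesic from $x_0$ to
  $x_0g$ does not fix~$0$. Indeed, by Proposition~\ref{p:support}(3), it
  consists of one translation by~$\pm1$ and of linear bijections.

  Let $F$ act on the finite set $(F/N)\times\mathbb K$ by
  $$(Nx,\xi)\,a=\bigl(Nxa,\,t_{(x,a)}(\xi)\bigr)\qquad(a\in A),$$
  and let $\theta$ be the resulting permutation representation. Its image
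  is contained in the wreath product $(\mathbb K\rtimes\mu_p)\wr(F/N)$.
  This is an extension of the elementary Abelian $q$-group
  $\mathbb K^{F/N}$ by the $p$-group $\mu_p\wr(F/N)$. We have shown that
  every $\theta(w_i)$ preserves the set $(F/N)\times\{0\}$, and that
  $\theta(g)$ does not. Hence $\theta(g)\notin\theta(H)$.
\end{proof}

In particular, $\SC(1/84)$ implies closedness in the prosolvable
topology, and $\SC(1/210)$ implies closedness in the odd-adic topology.

\section{Applications}
\label{sec:applications}

In this section, we say that a pseudovariety of groups is \emph{mixed} if
it is extension-closed and contains groups of two distinct prime orders.
The nontrivial extension-closed pseudovarieties that are not mixed are
exactly the~$\pv G_p$.

\subsection{Random subgroups}

The genericity of small cancellation conditions is
classical~\cite{Arzhantseva&Olshanskii:1996}. We include the short
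argument in the form that we need.

\begin{cor}
  \label{c:random}
  Let $r\ge2$ and let \pv V be a mixed pseudovariety. There is $d>0$ with
  the following property. Let $H$ be generated by $k$ independent
  uniformly random reduced words of length~$n$, where
  $1\le k\le(2r-1)^{dn}$. Then, with probability tending to~$1$
  exponentially fast in~$n$, the subgroup $H$ is free of rank~$k$,
  proper, and closed in the pro-\pv V topology of~$F$. For solvable
  groups, any $d<1/168$ will do. For groups of odd order, any $d<1/420$
  will do.
\end{cor}

\begin{proof}
  Let \pv V contain the groups of distinct prime orders $p$ and~$q$. Put
  $\lambda=1/(14pq)$ and $\ell=\lfloor\lambda n\rfloor$. We bound the
  probability that there is a piece of length~$\ell+1$. There are at most
  $(2kn)^2$ pairs of distinct places where it may occur. Each pair
  matches two intervals of positions in the concatenated list
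  $w_1,\ldots,w_k$, either directly or in reverse order with inverted
  letters. In the second case the intervals must be disjoint, since no
  nonempty reduced word is its own inverse. So, in both cases, every
  letter of the later interval is prescribed by an earlier letter.
  Revealing the letters in order, we see that this has probability at
  most $(2r-1)^{-(\ell+1)}$.

  Thus, for large~$n$, the condition $\SC(\lambda)$ fails with
  probability at most $(2kn)^2(2r-1)^{-\lambda n}$. This decays
  exponentially if $d<\lambda/2$. When the condition holds,
  Theorem~\ref{t:main} applies, and $H$ is proper because it contains no
  letter.
\end{proof}

The condition $\SC(\lambda)$ can be tested in polynomial time. So, on
almost all inputs, one can certify efficiently that a subgroup is its own
prosolvable closure.

\begin{remark}
  \label{r:nilpotent}
  Two primes are needed. For $r\ge2$, every $\lambda>0$ and every
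  $k\ge r$, there are $k$ words satisfying $\SC(\lambda)$ that generate a
  proper subgroup which is dense in the pronilpotent topology.
\end{remark}

\begin{proof}
  Take $k$ random reduced words of length~$n$. With high probability,
  their pieces and their exponent sums have size $o(n)$. Multiplying $r$
  of them on the right by words of length $o(n)$, we can make them
  congruent to the letters of~$A$ modulo the commutator subgroup. The
  pieces still have length $o(n)$, and a subgroup that maps onto the
  abelianization maps onto every nilpotent quotient.
\end{proof}

\subsection{Sch\"utzenberger groups of minimal subshifts}

We use the notation of~\cite[Section~4]{Almeida&Costa:2013}. If \ci X is
a minimal subshift over~$A$, then the closure of its language $L(\ci X)$
in the free profinite semigroup \Om AS is the union of $L(\ci X)$ and a
regular \ci J-class $J(\ci X)$. The Sch\"utzenberger group of~\ci X is
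any maximal subgroup of~$J(\ci X)$. We denote by $P_{\pv V}(\ci X)$ its
image under the natural projection $\Om AS\to\Om AV$, which is well
defined up to conjugacy.

Let $\psi:B^+\to A^+$ be a homomorphism, where $B$ is a finite alphabet,
and let \ci Y be a minimal subshift over~$B$. The factors of the words of
$\psi(L(\ci Y))$ form the language of a minimal subshift over~$A$, which
we call the \emph{coding} of \ci Y by~$\psi$. The next result shows that
small cancellation codings preserve $P_{\pv V}$, even when $B$ is much
larger than~$A$.

\begin{cor}
  \label{c:coding}
  Let \pv V be an extension-closed pseudovariety containing the groups of
  distinct prime orders $p$ and~$q$. Suppose that the words $\psi(b)$,
  with $b\in B$, satisfy $\SC(1/(14pq))$. Then the induced continuous
  homomorphism $\Om BV\to\Om AV$ is injective. If \ci X is the coding
  by~$\psi$ of a minimal subshift~\ci Y, then
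  $P_{\pv V}(\ci X)\simeq P_{\pv V}(\ci Y)$.
\end{cor}

\begin{proof}
  Injectivity is part of Theorem~\ref{t:main}. Denote also by $\psi$ the
  continuous extension $\Om BS\to\Om AS$. It is injective
  by~\cite[Corollary~2.2]{MSW:1998}, because the words $\psi(b)$ form a
  code. Let $e$ be an idempotent of~$J(\ci Y)$. Then $\psi(e)$ is an
  idempotent of~$J(\ci X)$. It suffices to show that $\psi$ maps the
  maximal subgroup $H_e$ onto~$H_{\psi(e)}$.

  An occurrence of $\psi(b)$ in a word $\psi(b_1)\cdots\psi(b_m)$ must be
  one of the displayed blocks. Otherwise, its overlap with some block
  would be a piece at least half as long as the shortest
  word~$\psi(b')$. Now let $w\in H_{\psi(e)}$. Since
  $w=\psi(e)w\psi(e)$, it is a limit of words of $L(\ci X)$ that have
  both a prefix and a suffix in~$\psi(B)$. By the preceding observation,
  these words belong to $\psi(L(\ci Y))$. Hence $w=\psi(u)$ for some
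  $u\in J(\ci Y)$. By injectivity, $u=eue$. As $u$ and $e$ are
  \ci J-equivalent elements of a compact semigroup, it follows that
  $u\in H_e$.
\end{proof}

For instance, if the Sch\"utzenberger group of \ci Y projects onto
\Om BV, then $P_{\pv V}(\ci X)$ is a free pro-\pv V group of rank~$|B|$.

\subsection{Partial automorphisms of tournaments}

The argument of Herwig and Lascar~\cite{Herwig&Lascar:2000} turns
odd-adic closedness into an extension theorem. We recall it in the form
that applies here. It uses the theorem of Ribes and
Zalesski\u\i~\cite{RZ:1994} that, for an extension-closed pseudovariety,
a product of finitely many finitely generated closed subgroups of~$F$ is
closed.

\begin{cor}
  \label{c:tournaments}
  Let $S$ be the Stallings graph of a subgroup $H$ generated by words
  satisfying $\SC(1/210)$. Let $T$ be a tournament on the vertex set
  of~$S$, on which every letter acts as a partial automorphism. Then $T$
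  embeds in a finite tournament in which all these partial automorphisms
  extend to automorphisms.
\end{cor}

\begin{proof}
  Let $Hu,Hv,Hu',Hv'$ be vertices of~$S$. The pairs $(Hu,Hv)$ and
  $(Hu',Hv')$ lie in the same $F$-orbit if and only if
  $u'v'^{-1}\in Huv^{-1}H$. By Theorem~\ref{t:main} and the product
  theorem, these double cosets are closed in the odd-adic topology. So
  there is a homomorphism $\theta$ from $F$ onto a group $G$ of odd order
  such that $S$ embeds in the graph of $\Omega=\theta(H)\backslash G$,
  and pairs of vertices of~$S$ in the same $G$-orbit are already in the
  same $F$-orbit.

  A reduced path between two vertices of~$S$ in the graph of
  $H\backslash F$ stays in~$S$. Hence such pairs are related by a
  composite of the given partial automorphisms and their inverses, and
  are oriented in the same way in~$T$. As $G$ has odd order, none of its
  elements swaps two points of~$\Omega$. We may therefore orient the
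  $G$-orbits of pairs of distinct points of~$\Omega$ so as to obtain a
  $G$-invariant tournament extending~$T$.
\end{proof}

\subsection{Periodic points of subshifts over free groups}

Theorem~\ref{t:defects} applies to any system of local constraints whose
isolated violations can be repaired. Let $B$ be a finite set. A subshift
$\ci X\subseteq B^F$ is \emph{strongly irreducible} if there is an
integer $R$ such that, for any $\xi_1,\xi_2\in\ci X$ and any subsets
$E_1,E_2$ of~$F$ at distance greater than~$R$, some element of \ci X
agrees with $\xi_1$ on~$E_1$ and with $\xi_2$ on~$E_2$. Periodic points
of such subshifts are studied in~\cite{CC:2012}.

\begin{cor}
  \label{c:periodic}
  Let $\ci X\subseteq B^F$ be a strongly irreducible subshift of finite
  type with a finite orbit. Then, for every prime~$p$, it has a finite
  orbit on which $F$ acts as a $p$-group.
\end{cor}

\begin{proof}
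  Take $R\ge1$ as above, and so large that \ci X is defined by its
  patterns on balls of radius~$R$. A point with finite orbit has the form
  $\xi\circ\varphi$, where $\varphi$ is a homomorphism onto a finite
  group~$Q$ and $\xi:Q\to B$. Apply Theorem~\ref{t:defects} with $D=10R$,
  and let $\eta=\xi\circ\kappa$. On every subtree without defects, $\eta$
  agrees with a translate of $\xi\circ\varphi$.

  Let $U_1$ be a component of~$U$, and let $E$ be the set of vertices
  whose distance from $U_1$ lies in $(R,3R]$. Removing $U_1$ from \ci T
  leaves finitely many branches. They divide $E$ into parts that are more
  than $R$ apart, and each part lies in a subtree without defects. By
  strong irreducibility, some $\eta_1\in\ci X$ agrees with $\eta$ on~$E$.
  Replace $\eta$ by $\eta_1$ on the vertices within distance $R$
  of~$U_1$. The components of $U$ are finite, so $N$ permutes them
  freely, and we can do this for all of them in an $N$-invariant way.

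  On each ball of radius~$R$, the resulting configuration agrees with one
  of the~$\eta_1$, or with $\eta$ if the ball is at distance greater than
  $R$ from~$U$. Hence it belongs to~\ci X, and it is fixed by~$N$.
\end{proof}

\section{Open problems}
\label{sec:problems}

The small cancellation hypothesis is what allows a wall to be erased near
a defect without further damage. We do not know how to do this when the
Stallings graph has many branch points close to each other. The following
special case of the general problem seems to be the natural next step.

\begin{prob}
  Is every finitely generated malnormal subgroup of~$F$ closed in the
  prosolvable topology, and in the odd-adic topology?
\end{prob}

Only groups of Fitting length at most two occur in the proof of
Theorem~\ref{t:main}. This suggests isolating their role.

\begin{prob}
  Given distinct primes $p$ and~$q$, is it decidable whether a finitely
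  generated subgroup of~$F$ is dense in the
  pro-$(\pv{Ab}_q*\pv G_p)$ topology?
\end{prob}

We made no attempt to optimize the constants in
Corollary~\ref{c:random}.

\begin{prob}
  What is the supremum of the values of $d$ for which
  Corollary~\ref{c:random} holds? Does it depend on the mixed
  pseudovariety?
\end{prob}

\end{document}
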